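\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\op}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Toric Bundles over Abelian Varieties and Explicit K\"ahler Metrics
of Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
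Guillemin's canonical metric on the toric variety $X_\De$ of a Delzant
polytope $\De$ is explicit, but it is rarely extremal. In this paper we attach
to every $\De$ a compact K\"ahler manifold $M_\De$, fibred over an abelian
variety, whose fibres are copies of $X_\De$ with the canonical metric. The
scalar curvature of $M_\De$ turns out to be the trace of the quadratic form
that represents twice the second Chern class of $X_\De$. We prove that it is
constant for an infinite family of polytopes, which includes the section of the
cube $[-1,1]^N$ by the hyperplane $x_1+\cdots+x_N=\sqrt N$ for every non-square
$N\geq5$. These appear to be the first constant scalar curvature K\"ahler
metrics, given in closed form on compact toric bundles, for which the moment
polytope of the fibre is not combinatorially a product of simplices. Up to
scale, every generic rational section of a box by a hyperplane of constant
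coordinate sum occurs as a face of one of our examples.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Delzant polytope $\De\subset\R^n$, with facets $l_1=0,\ldots,l_d=0$,
determines a compact toric manifold $X_\De$~\cite{Del} and a canonical K\"ahler
metric on it. Guillemin~\cite{Gui} found that the symplectic potential of this
metric is $G=\frac12\sum l_i\log l_i$. In~\cite{Abr1} Abreu computed the scalar
curvature of a toric metric from its potential, and asked when the canonical
metric is extremal in the sense of Calabi~\cite{Cal}. He found no examples
besides products of projective spaces. He then recovered Calabi's extremal
metrics on the blow-up of $\C P^2$ by adding an elementary function to $G$, and
left open how to write down extremal metrics on other polytopes.

There is now a good existence theory for constant scalar curvature metrics
(see~\cite{Don1} and~\cite{CC}), but formulas remain scarce. The known ones come
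from Calabi's ansatz and its generalizations~\cite{KS,HS,ACGT1}, from
Bochner-flat metrics~\cite{Bry}, from ambitoric geometry~\cite{Leg,ACG} and from
twisted products~\cite{ACGL,AC}. All of these rest on a separation of variables,
and P\'u\v{c}ek~\cite{Puc} has recently placed the known toric examples in a
single framework of this kind. To our knowledge, in every compact example
obtained so far the moment polytope, or that of the toric fibre in the case of a
bundle, is combinatorially a product of simplices.

In this paper we construct explicit metrics that are not subject to this
restriction. We leave $G$ unchanged and use $X_\De$ as the fibre of a bundle
$M_\De$ over an abelian variety of dimension $d-n$. The determinant of the
Hessian of $G$ is a constant times $p/(l_1\cdots l_d)$, for a certain polynomial
$p$, and the bundle is chosen so that the volume of the base, as a function on
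$\De$, is this same polynomial. The two copies of $p$ cancel in the volume form.
What remains of the scalar curvature is, for every $\De$, the trace of one fixed
quadratic form with respect to another that depends affinely on the point of
$\De$ (Theorem~\ref{th:scalar}).

Our main result, Theorem~\ref{th:main}, is that this trace is constant when
$X_\De$ is the reduction of a suitable product of projective spaces by a circle,
at a level determined by a quadratic equation. There is no bound on the number
of factors. In the simplest case the result says that the function
\begin{equation} \label{eq:intro}
\begin{split}
&\frac12\sum_{\al=1}^N\bigl[(1+x_\al)\log(1+x_\al)+(1-x_\al)\log(1-x_\al)\bigr]\\
&\qquad\qquad+\sum_{\al=1}^N\eta_\al^2
+\frac{\bigl(\eta_0-\sum_\al x_\al\eta_\al\bigr)^2}{N-\sum_\al x_\al^2}\ ,
\end{split}
\end{equation}
restricted to the hyperplane $\sum x_\al=\sqrt N$, solves Abreu's equation with
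constant scalar curvature $N+1$. If $N\geq5$ is not a square, the corresponding
metric is locally isometric to a smooth compact K\"ahler manifold. For $N=5$ the
fibre of this manifold is the blow-up of $\C P^4$ at five points, and the number
of vertices of the polytope grows exponentially with $N$.

Several of the ingredients are standard. The bundle metric is of generalized
Calabi type, and its scalar curvature is given by a weighted form of Abreu's
formula; see~\cite{Don2}, \cite{ACGT2} and~\cite{Lah}. The polynomial $p$ is, up
to a constant, the squared volume of the orbits in Delzant's reduction, whose
role in the Ricci curvature of a K\"ahler quotient goes back to
Futaki~\cite{Fut}. For the bundles in~\cite{Don2} and~\cite{ACGT2} the weight is
a product of affine functions. The new points here are the use of an abelian
variety to realize $p$ itself as the weight, the resulting formula for the
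scalar curvature, and the solutions.

We do not obtain a procedure for writing down an extremal metric on an arbitrary
toric variety. Our compact examples are toric only locally, they are not simply
connected, and their K\"ahler classes are special.

The plan is the following. In \S\ref{sec:prelim} we fix notation and compute the
Hessian of the canonical potential. The manifold $M_\De$ is constructed in
\S\ref{sec:bundle}, and its scalar curvature is found in \S\ref{sec:scalar}. An
integral identity on $\De$ is deduced in \S\ref{sec:comb}. The metrics of
constant scalar curvature are the subject of \S\ref{sec:family}.

\section{Preliminaries on the canonical metric}
\label{sec:prelim}

Let $\De\subset\R^n$ be a compact convex polytope with interior $\De^\circ$ and
$d$ facets, defined by
$$
l_i(y)=\langle y,u_i\rangle-\la_i\geq0,\qquad i=1,\ldots,d,
$$
with $u_i\in\Z^n$ primitive. We assume that $\De$ is {\em Delzant}: the $u_i$ for
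which $l_i$ vanishes at a given vertex form a basis of $\Z^n$.

We use the following facts from~\cite{Del} and~\cite{Gui}, with the conventions
of~\cite{Abr1}. There is a compact K\"ahler manifold $(X_\De,\om_\De)$ with a
holomorphic action $(z,P)\mapsto z\cdot P$ of $\C^n/2\pi\im\,\Z^n$. The compact
subtorus acts isometrically, with a moment map $\phi$ whose image is $\De$. The
set $X^\circ=\phi^{-1}(\De^\circ)$ is a dense free orbit. On it there is a
coordinate $z\in\C^n/2\pi\im\,\Z^n$, with real part $x$, in which the action is
by translations and
$$
\om_\De=2\im\,\p\op F(x),\qquad \phi=\frac{\p F}{\p x}\ .
$$
Here $F$ is the Legendre transform of
\begin{equation} \label{eq:G}
G(y)=\frac12\sum_{i=1}^d l_i(y)\log l_i(y)\ .
\end{equation}
We write $(F_{jk})$ and $(G_{jk})$ for the Hessians, and $(F^{jk})$ and
$(G^{jk})$ for their inverses. Thus $F_{jk}=G^{jk}$ at $y=\p F/\p x$.

Consider the space of linear relations among the normals,
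$$
K=\Bigl\{\xi\in\R^d:\ \sum_i\xi_iu_i=0\Bigr\}\ ,
$$
which has dimension $d-n$, and on it the family of symmetric bilinear forms
\begin{equation} \label{eq:A}
A_y(\xi,\xi')=\sum_{i=1}^d l_i(y)\,\xi_i\xi'_i\ .
\end{equation}
The form $A_y$ is positive definite at every $y\in\De$, boundary included.
Indeed, if $A_y(\xi,\xi)=0$ then $\xi$ is a relation among those $u_i$ for which
$l_i(y)=0$, and these are linearly independent.

Let $U$ be the $n\times d$ matrix with columns $u_i$, let $T$ be a matrix whose
columns are a basis of $K$, and let $D=\mathrm{diag}(l_1,\ldots,l_d)$. Then
$UT=0$, the matrix of $A_y$ is $A=T^tDT$, and $(G_{jk})=\frac12UD^{-1}U^t$. Put
\begin{equation} \label{eq:pC}
p=\det A,\qquad C=(C_{ij})=TA^{-1}T^t\ .
\end{equation}
The function $p$ is a polynomial in $y$, positive on $\De$, and a change of
basis multiplies it by a positive constant. The $d\times d$ matrix $C$ is smooth
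on $\De$ and does not depend on the basis.

\begin{lemma} \label{lem:hess}
On $\De^\circ$ we have
\begin{equation} \label{eq:det}
\det(G_{jk})=\mathrm{const}\cdot\frac{p}{l_1\cdots l_d}
\end{equation}
and
\begin{equation} \label{eq:inv}
U^t(G^{jk})U=2(D-DCD)\ .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Consider the square matrices $S=(T\mid U^t)$ and
$S'=(T\mid D^{-1}U^t)$. Since $UT=0$,
$$
S^tS'=\begin{pmatrix}T^tT&*\\0&2(G_{jk})\end{pmatrix},\qquad
S^tDS'=\begin{pmatrix}A&0\\ *&UU^t\end{pmatrix}.
$$
Comparing determinants gives (\ref{eq:det}), and shows that $S'$ is invertible.
The matrix $CD+\frac12D^{-1}U^t(G^{jk})U$ fixes each column of $S'$, so it is
the identity. Multiplying on the left by $2D$ gives (\ref{eq:inv}).
\hfill$\Box$

\section{The toric bundle of a Delzant polytope}
\label{sec:bundle}

Let $W=K\otimes\C\subset\C^d$, and denote by $w_1,\ldots,w_d$ the restrictions
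to $W$ of the coordinates of $\C^d$. Since $K$ is a rational subspace,
$\Gamma=W\cap\Z[\im]^d$ is a lattice in $W$, and $W/\Gamma$ is the product of
$d-n$ copies of the elliptic curve $\C/\Z[\im]$.

Set $q(w)=\pi\sum_i|w_i|^2u_i\in\R^n$, and define on $W\times X^\circ$
\begin{equation} \label{eq:Phi}
s=x+q(w),\qquad \Phi=F(s)-\pi\sum_{i=1}^d\la_i|w_i|^2,\qquad
\om=2\im\,\p\op\Phi\ .
\end{equation}
From now on $y$ denotes the gradient of $F$ at $s$. It extends to $W\times X_\De$
as the smooth map $(w,P)\mapsto\phi(q(w)\cdot P)$. By the chain rule,
\begin{equation} \label{eq:split}
\p\op\Phi=\sum_{j,k=1}^nF_{jk}(s)\,\p s_j\wedge\op s_k
+\pi\sum_{i=1}^dl_i(y)\,dw_i\wedge d\ov w_i\ .
\end{equation}
The second term is the Hermitian extension of $\pi A_y$ to $W$.

We first check that $\om$ extends smoothly to $W\times X_\De$. Integrating the
gradient of $F$ along the segment from $x$ to $s$, we get
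$$
\Phi-F(x)=\pi\sum_{i=1}^d|w_i|^2\int_0^1l_i\bigl(\phi(tq(w)\cdot P)\bigr)\,dt\ .
$$
The right-hand side is smooth on $W\times X_\De$, and $2\im\,\p\op F(x)=\om_\De$.
So $\om$ is smooth. The same formula shows that, at the points of
$\{0\}\times X_\De$,
\begin{equation} \label{eq:zero}
\om=\om_\De+2\pi\im\sum_{i=1}^dl_i(\phi)\,dw_i\wedge d\ov w_i\ ,
\end{equation}
and this is positive because $A_y$ is positive definite on all of $\De$.

Next we lift the translations of $W$. For $\ga\in W$ put
$$
c_\ga(w)=-\pi\sum_{i=1}^d\bigl(2w_i\ov\ga_i+|\ga_i|^2\bigr)u_i,\qquad
\Psi_\ga(w,P)=(w+\ga,\ c_\ga(w)\cdot P)\ .
$$
Each $\Psi_\ga$ is a biholomorphism of $W\times X_\De$. Since
$\mathrm{Re}\,c_\ga(w)=q(w)-q(w+\ga)$, it preserves $s$ and $y$. It changes
$\Phi$ by a pluriharmonic function, so it preserves $\om$. As the $\Psi_\ga$
move $\{0\}\times X_\De$ to every other fibre, (\ref{eq:zero}) shows that $\om$
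is positive everywhere and that all the fibres are isometric to
$(X_\De,\om_\De)$. The fibres are totally geodesic, because $\{0\}\times X_\De$
is the fixed set of the isometry $(w,P)\mapsto(-w,P)$.

Finally,
$$
c_\ga(w+\ga')+c_{\ga'}(w)-c_{\ga+\ga'}(w)
=-2\pi\im\sum_{i=1}^d\mathrm{Im}(\ga'_i\ov\ga_i)\,u_i\ ,
$$
which lies in $2\pi\im\,\Z^n$ when $\ga,\ga'\in\Gamma$. Hence
$\ga\mapsto\Psi_\ga$ is an action of $\Gamma$. It is free and properly
discontinuous, since it covers the action by translations on $W$. This proves
the following.

\begin{proposition} \label{prop:bundle}
For every Delzant polytope $\De$, the form (\ref{eq:Phi}) defines a K\"ahler
metric on the compact complex manifold
$$
M_\De=(W\times X_\De)/\Gamma\ ,
$$
of dimension $d$. This manifold is a holomorphic bundle over the abelian variety
$W/\Gamma$. Its fibres are totally geodesic copies of $X_\De$ with the canonical
metric.
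\end{proposition}

\begin{remark} \label{rem:toric}
{\rm The metric is locally toric. Write $\rho=\mathrm{Re}\,w\in K$, and replace
$z$ by $z'=z-\pi\sum w_i^2u_i$, with real part $x'$. Up to a pluriharmonic
function,
$$
\Phi=F\Bigl(x'+2\pi\sum\rho_i^2u_i\Bigr)-2\pi\sum\la_i\rho_i^2\ ,
$$
which depends only on the real parts of the coordinates. The dual variables are
$y$ and $\eta=4\pi A_y(\rho,\cdot)\in K^*$, and the Legendre transform of $\Phi$
is
\begin{equation} \label{eq:bigG}
G(y)+\frac1{8\pi}A_y^{-1}(\eta,\eta)\ .
\end{equation}
Rescaling $\eta$ replaces $1/8\pi$ by any other positive constant.}
\end{remark}

\section{The scalar curvature of the bundle}
\label{sec:scalar}

As in~\cite{Abr1}, $R$ denotes one half of the Riemannian scalar curvature. For
a function $f$, let $\Box f$ be the trace of $\p\op f$ with respect to
$\p\op\Phi$. Then
$$
R=-\frac12\,\Box\log\det(\Phi_{a\ov b})\ ,
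$$
where $(\Phi_{a\ov b})$ is the complex Hessian in $z$ and in linear coordinates
on $W$. In this section and the next, repeated indices $j,k$ attached to $F$, $G$
or $y$ are summed from $1$ to $n$.

Suppose that $f$ is a function of $s$ alone, or equivalently of $y$. Write
$f_j$ and $f_{jk}$ for its derivatives with respect to $s$. Then
$$
\p\op f=\sum_{j,k}f_{jk}\,\p s_j\wedge\op s_k
+\pi\sum_{i,j}f_j\frac{\p l_i}{\p y_j}\,dw_i\wedge d\ov w_i\ .
$$
The forms $\p s_j$, together with a basis of $W^*$, make up a coframe in which
both this form and (\ref{eq:split}) are block diagonal. Using
$F^{jk}\p/\p s_k=\p/\p y_j$ and
$\tr(A^{-1}\p A/\p y_j)=\p\log p/\p y_j$, we obtain
\begin{equation} \label{eq:box}
\Box f=\frac{\p f_j}{\p y_j}+f_j\frac{\p\log p}{\p y_j}
=\frac1p\,\frac{\p}{\p y_j}\Bigl(p\,G^{jk}\frac{\p f}{\p y_k}\Bigr)\ .
\end{equation}

This coframe differs from the coordinate one by a triangular matrix with
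constant diagonal. So (\ref{eq:split}) and (\ref{eq:det}) give
$$
\det(\Phi_{a\ov b})=\mathrm{const}\cdot\frac{p}{\det(G_{jk})}
=\mathrm{const}\cdot l_1\cdots l_d\ .
$$
This is the cancellation for which the bundle was designed. By (\ref{eq:box}),
\begin{equation} \label{eq:Rdiv}
R=-\frac1{2p}\dv(pY),\qquad\mbox{where}\quad
Y^j=G^{jk}\frac{\p}{\p y_k}\log(l_1\cdots l_d)\ .
\end{equation}

To compute the divergence, embed $\De$ in $\R^d$ by $\tau_i=l_i(y)$. The image
lies in a translate of $K^\perp=U^t\R^n$. Let $\one=(1,\ldots,1)^t$. Since
$Y=(G^{jk})UD^{-1}\one$, formula (\ref{eq:inv}) says that the image of $Y$ is
\begin{equation} \label{eq:Z}
U^tY=2Z,\qquad Z=\one-DC\one\ .
\end{equation}
Now let the $\tau_i$ be independent positive variables, and define $A$, $p$, $C$
and $Z$ by the same formulas, with $D=\mathrm{diag}(\tau_1,\ldots,\tau_d)$. We
have
$$
T^tZ=T^t\one-AA^{-1}T^t\one=0\ ,
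$$
so $Z$ is tangent to every translate of $K^\perp$. The divergence of $pZ$ along
one of these translates is therefore equal to its divergence in $\R^d$. From
(\ref{eq:pC}) we get, with no summation,
$$
\frac{\p p}{\p\tau_i}=p\,C_{ii},\qquad
\frac{\p C_{ij}}{\p\tau_i}=-C_{ii}C_{ij},\qquad\mbox{hence}\quad
\frac{\p(pC_{ij})}{\p\tau_i}=0\ .
$$
Consequently
$$
R=-\frac1p\sum_{i=1}^d\frac{\p}{\p\tau_i}\Bigl(p-\tau_i\sum_{j=1}^dpC_{ij}\Bigr)
=\sum_{i,j=1}^dC_{ij}-\sum_{i=1}^dC_{ii}\ .
$$

The extremal condition takes the same form as in~\cite{Abr1}. By
(\ref{eq:split}), the $(1,0)$-gradient of a function $f(y)$ is a constant
multiple of $\sum_j(\p f/\p y_j)\,\p/\p z_j$. Its coefficients are real, so it is
holomorphic exactly when they are constant. We have proved the following.

\begin{theorem} \label{th:scalar}
Let $\De$ be a Delzant polytope, $K$ the space of relations among its normals,
and $A_y$ the form (\ref{eq:A}). Define a quadratic form on $K$ by
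$$
Q(\xi)=\Bigl(\sum_{i=1}^d\xi_i\Bigr)^2-\sum_{i=1}^d\xi_i^2\ .
$$
Then
\begin{description}
\item[(i)] the scalar curvature of $M_\De$ is the trace of $Q$ with respect to
$A_y$; that is, for any $A_y$-orthogonal basis $\xi^1,\ldots,\xi^{d-n}$ of $K$,
\begin{equation} \label{eq:R}
R(y)=\sum_{i\neq j}C_{ij}(y)=\sum_{b=1}^{d-n}\frac{Q(\xi^b)}{A_y(\xi^b,\xi^b)}\ ;
\end{equation}
\item[(ii)] the metric on $M_\De$ is extremal if and only if (\ref{eq:R}) is an
affine function of $y$.
\end{description}
\end{theorem}

The form $Q$ has a topological meaning. There is a standard identification of
$H^2(X_\De,\R)$ with $K^*$, under which the divisor over the $i$th facet
corresponds to the function $\xi_i$. The total Chern class of $X_\De$ is
$\prod(1+\xi_i)$, so $Q=\sum_{i\neq j}\xi_i\xi_j$ represents $2c_2(X_\De)$.

\begin{example} {\rm
For the standard simplex, $K$ is spanned by $\one$ and $A_y(\one,\one)=1$. Hence
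$R=Q(\one)=n(n+1)$, the value for the Fubini--Study metric.

For the blow-up of $\C P^2$ take $l_1=y_1$, $l_2=y_2$, $l_3=1-\psi$ and
$l_4=\psi-a$, where $\psi=y_1+y_2$ and $0<a<1$. In the basis $(1,1,1,0)$,
$(0,0,1,1)$ of $K$,
$$
A=\begin{pmatrix}1&1-\psi\\1-\psi&1-a\end{pmatrix},\qquad
Q=\begin{pmatrix}6&5\\5&2\end{pmatrix},\qquad
R=\frac{10\psi-2-6a}{1-a-(1-\psi)^2}\ .
$$
So $M_\De$ is not extremal in this case.}
\end{example}

\section{An integral identity on the polytope}
\label{sec:comb}

The function $pR$ is a polynomial in $y$, and its integrals over $\De$ can be
compared with integrals of $p$ over the boundary. The argument is Donaldson's
integration by parts~\cite{Don1}, with a weight as in~\cite{ACGT2}.

Because the third derivatives of $G$ are symmetric,
$$
\frac{\p G^{jk}}{\p y_k}=-G^{jk}\frac{\p}{\p y_k}\log\det(G_{ab})\ .
$$
Together with (\ref{eq:det}) this gives $\p(pG^{jk})/\p y_k=pY^j$. By
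(\ref{eq:inv}) and (\ref{eq:Z}), both $(G^{jk})$ and $Y$ are smooth on the closed
polytope, and on the facet $l_i=0$ they satisfy
$$
(G^{jk})u_i=0,\qquad \langle u_i,Y\rangle=2\ .
$$
Let $d\sigma$ be the measure on $\p\De$ for which $|dl_i\wedge d\sigma|=dy$ on
the $i$th facet, and let $f$ be smooth on $\De$. The divergence theorem, applied
to $p\,(G^{jk})\nabla f$ and to $fpY$, yields
$$
\int_\De p\,G^{jk}\frac{\p^2f}{\p y_j\p y_k}\,dy
=-\int_\De p\,\langle Y,\nabla f\rangle\,dy
=2\int_{\p\De}fp\,d\sigma+\int_\De f\dv(pY)\,dy\ .
$$
Substituting (\ref{eq:Rdiv}) and (\ref{eq:R}), we arrive at the following.

\begin{proposition} \label{prop:comb}
For every Delzant polytope $\De$ and every smooth convex function $f$ on $\De$,
\begin{equation} \label{eq:comb}
\int_{\p\De}fp\,d\sigma\ \geq\ \int_\De f\sum_{i\neq j}pC_{ij}\,dy\ ,
\end{equation}
with equality if and only if $f$ is affine.
\end{proposition}

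For $f=1$ this is a weighted version of the combinatorial formula
of~\cite{Abr1}, in which both integrands are polynomials.

\section{A family of metrics of constant scalar curvature}
\label{sec:family}

Let $N\geq2$, and let $a_\al$ and $b_\al$, for $\al=1,\ldots,N$, be positive
integers. Put
$$
m_\al=a_\al+b_\al,\qquad a=\sum_\al a_\al,\qquad d=\sum_\al m_\al\ .
$$
Divide $\{1,\ldots,d\}$ into blocks $I_\al$ with $m_\al$ elements, and divide
each block into parts $I_\al^+$ and $I_\al^-$ with $a_\al$ and $b_\al$ elements.
For $\tau\in\R^d$ write $\mu_\al=\sum_{i\in I_\al^+}\tau_i$. Given a real number
$\ka$, consider the polytope
\begin{equation} \label{eq:Delta}
\De=\Bigl\{\tau\in\R^d:\ \tau_i\geq0,\quad \sum_{i\in I_\al}\tau_i=m_\al\ \
(1\leq\al\leq N),\quad \sum_{\al=1}^N\mu_\al=\ka\Bigr\}\ .
\end{equation}
It is the moment polytope of a reduction of $\prod_\al\C P^{m_\al-1}$ by a
circle. We make three assumptions:
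\begin{description}
\item[(1)] the ratio $\theta=a_\al/m_\al$ does not depend on $\al$;
\item[(2)] $0<\ka<d$, and $\ka$ is not the sum of any subfamily of the $m_\al$;
\item[(3)] each $\tau_i$ vanishes somewhere on $\De$.
\end{description}
Given (2), assumption (3) holds if all the $a_\al$ and $b_\al$ are at least $2$.
It also holds if $m_\al<\ka<d-m_\al$ for every $\al$, since then $\mu_\al$ takes
both of the values $0$ and $m_\al$.

Let us check that $\De$ is Delzant. Since $0<\ka<d$, it contains a point with
positive coordinates, so its dimension is $n=d-N-1$. We give its affine span the
lattice of integer vectors parallel to it. At a point of $\De$, each block
contains a nonzero coordinate. By (2), some block contains nonzero coordinates
in both of its parts. We can thus select $N+1$ nonzero coordinates, two from
that block and one from each of the others, and the $N+1$ equations in
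(\ref{eq:Delta}) can be solved for them over $\Z$. At a vertex at least $n$
coordinates vanish, so these are exactly the $n$ that were not selected, and
they form a basis of the dual lattice. With (3), it follows that $\De$ is a
Delzant polytope with $d$ facets, and that $l_i=\tau_i$.

The space $K$ is the orthogonal complement of the directions of $\De$. It has a
basis consisting of the characteristic vectors $e_\al$ of the blocks $I_\al$ and
the characteristic vector $e_+$ of $\bigcup_\al I_\al^+$. At a point of $\De$ put
$t_\al=\mu_\al/m_\al$, so that $\sum m_\al t_\al=\ka$, and let
$$
\xi=e_+-\sum_{\al=1}^Nt_\al e_\al\ .
$$
The coordinates of $\xi$ are $1-t_\al$ on $I_\al^+$ and $-t_\al$ on $I_\al^-$.
The $e_\al$ have disjoint supports, and $A(\xi,e_\al)=\mu_\al-t_\al m_\al=0$.
Hence $e_1,\ldots,e_N,\xi$ is an $A$-orthogonal basis of $K$. For the first $N$
vectors,
$$
A(e_\al,e_\al)=m_\al,\qquad Q(e_\al)=m_\al(m_\al-1)\ .
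$$
For the last one, $A(\xi,\xi)$ is the quadratic polynomial
\begin{equation} \label{eq:V}
V=\sum_\al m_\al t_\al(1-t_\al)=\ka-\sum_\al\frac{\mu_\al^2}{m_\al}\ ,
\end{equation}
so that $p$ is a constant multiple of $V$. Moreover $\sum_i\xi_i=a-\ka$ and, by
assumption (1),
$$
\sum_i\xi_i^2=\sum_\al\bigl(a_\al-2a_\al t_\al+m_\al t_\al^2\bigr)
=a-2\theta\ka+\ka-V\ .
$$
Therefore $Q(\xi)=V+c$, where
\begin{equation} \label{eq:c}
c=(\ka-a)^2-a+(2\theta-1)\ka
\end{equation}
is constant on $\De$. Formula (\ref{eq:R}) now reads
$$
R=\sum_\al(m_\al-1)+\frac{V+c}{V}=n+2+\frac cV\ .
$$
Since $N\geq2$, the polynomial $V$ is not constant on $\De$, and so $1/V$ is not
affine. In view of Theorem~\ref{th:scalar}, we have established our main result.

\begin{theorem} \label{th:main}
Let $\De$ be the polytope (\ref{eq:Delta}), subject to assumptions (1)--(3).
Then $\De$ is a Delzant polytope of dimension $n=d-N-1$, and the K\"ahler metric
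(\ref{eq:Phi}) on the compact manifold $M_\De$ is extremal if and only if
\begin{equation} \label{eq:level}
(\ka-a)^2=a+(1-2\theta)\ka\ .
\end{equation}
When this holds, the metric has constant scalar curvature $R=n+2$.
\end{theorem}

On the affine span of $\De$, the polynomial $V$ is a positive constant minus a
sum of $N-1$ squares of affine functions with independent linear parts. It is
therefore irreducible when $N\geq3$, and so these weights are not among the
products of affine functions considered in~\cite{Don2} and~\cite{ACGT2}.

\begin{example} \label{ex:cube} {\rm
Take $a_\al=b_\al=1$ for all $\al$, and put $x_\al=\mu_\al-1$. Equation
(\ref{eq:level}) is solved by $\ka=N+\sqrt N$, which gives
$$
\De=\Bigl\{x\in[-1,1]^N:\ \sum_\al x_\al=\sqrt N\Bigr\},\qquad
V=\frac12\Bigl(N-\sum_\al x_\al^2\Bigr)\ .
$$
Assumption (2) holds if $N$ is not a square. Assumption (3) holds if $N\geq5$,
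for then $2<\ka<2N-2$. For all such $N$ the manifold $M_\De$, of complex
dimension $2N$, has constant scalar curvature $N+1$.

The polytope has dimension $n=N-1$ and $2n+2$ facets, whereas a product of
simplices of dimension $n$ has at most $2n$. It has
$N\binom{N-1}{\lfloor\ka/2\rfloor}$ vertices. For $N=5$ and $N=6$ it is a simplex
truncated at all of its vertices, and $X_\De$ is the blow-up of $\C P^{N-1}$ at
its $N$ fixed points.

In the basis $e_1,\ldots,e_N,2e_+-\one$ of $K$, with coordinates
$\rho_1,\ldots,\rho_N,\rho_0$,
$$
A=2\Bigl(\sum_\al\rho_\al^2+2\rho_0\sum_\al x_\al\rho_\al+N\rho_0^2\Bigr)\ .
$$
Inverting this form and rescaling $\eta$ turns (\ref{eq:bigG}) into the potential
(\ref{eq:intro}). Proposition~\ref{prop:comb} becomes the sharp inequality
$$
\int_{\p\De}f\,(N-|x|^2)\,d\sigma\ \geq\ (N+1)\int_\De f\,(N-|x|^2)\,dy
$$
for convex functions $f$.}
\end{example}

In Example~\ref{ex:cube} the level $\ka$ is irrational. Equation
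(\ref{eq:level}) also has many integer solutions, enough to prescribe a face of
$\De$.

\begin{proposition} \label{prop:faces}
Let $m_1,\ldots,m_r$ and $\ka_0$ be positive rational numbers. Suppose that
$\ka_0<m_1+\cdots+m_r$, and that $\ka_0$ is not the sum of any subfamily of the
$m_\al$. Then a dilate of
$$
\Sigma=\Bigl\{\mu\in\R^r:\ 0\leq\mu_\al\leq m_\al,\quad
\sum_\al\mu_\al=\ka_0\Bigr\}
$$
is a face of a Delzant polytope $\De$, with integer vertices, for which $M_\De$
has constant scalar curvature. In particular $X_\Sigma$ is a totally geodesic
complex submanifold of $M_\De$.
\end{proposition}

\noindent{\bf Proof.} After a dilation, $\ka_0$ and the $m_\al$ are multiples of
$4$. Let $m=m_1+\cdots+m_r$, take a large integer $h$, and put $N=r+2$ and
$$
m_{r+1}=h^2+h-\ka_0,\qquad m_{r+2}=h^2-h+\ka_0-m,\qquad \ka=h^2+h\ .
$$
All the $m_\al$ are even and at least $4$. With $a_\al=b_\al=m_\al/2$ we have
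$\theta=\frac12$, $d=2h^2$ and $a=h^2$, so (1) and (\ref{eq:level}) hold.

For (2), consider the sum of a subfamily of the $m_\al$. If it omits $m_{r+1}$,
it is at most $h^2-h+\ka_0<\ka$. If it contains both $m_{r+1}$ and $m_{r+2}$, it
is at least $2h^2-m>\ka$. If it contains $m_{r+1}$ but not $m_{r+2}$, it differs
from $\ka=m_{r+1}+\ka_0$ by the hypothesis on $\ka_0$. Assumption (3) follows
because $a_\al=b_\al\geq2$. Thus Theorem~\ref{th:main} applies, and the vertices
are integral because $\ka$ is an integer.

Keep one coordinate from each of $I_\al^+$ and $I_\al^-$ for $\al\leq r$, one
from $I_{r+1}^+$ and one from $I_{r+2}^-$, and set the others equal to zero. On
the resulting face $\mu_{r+1}=m_{r+1}$ and $\mu_{r+2}=0$, so the face is
$\Sigma$. The submanifold of $X_\De$ over a face is a component of the fixed set
of a subtorus, hence is totally geodesic, and $X_\De$ is totally geodesic in
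$M_\De$ by Proposition~\ref{prop:bundle}. \hfill$\Box$

\medskip

For $r=3$ the polygons $\Sigma$ include the moment hexagon of the blow-up of
$\C P^2$ at three fixed points, in every rational K\"ahler class. We have not
classified the Delzant polytopes for which (\ref{eq:R}) is affine. It would be
interesting to know which polytopes can occur as their faces.

\begin{thebibliography}{99}

\bibitem{Abr1} M.~Abreu, K\"ahler geometry of toric varieties and extremal
metrics, {\it Internat. J. Math.} {\bf 9} (1998), 641--651.

\bibitem{AC} V.~Apostolov and D.~M.~J.~Calderbank, The CR geometry of weighted
extremal K\"ahler and Sasaki metrics, {\it Math. Ann.} {\bf 379} (2021),
1047--1088.

\bibitem{ACG} V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon, Ambitoric
geometry II: extremal toric surfaces and Einstein 4-orbifolds, {\it Ann. Sci.
\'Ec. Norm. Sup\'er.} {\bf 48} (2015), 1075--1112.

\bibitem{ACGL} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon and E.~Legendre,
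Levi--K\"ahler reduction of CR structures, products of spheres, and toric
geometry, arXiv:1708.05253.

\bibitem{ACGT1} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon and
C.~W.~T{\o}nnesen-Friedman, Hamiltonian 2-forms in K\"ahler geometry III:
extremal metrics and stability, {\it Invent. Math.} {\bf 173} (2008), 547--601.

\bibitem{ACGT2} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon and
C.~W.~T{\o}nnesen-Friedman, Extremal K\"ahler metrics on projective bundles over
a curve, {\it Adv. Math.} {\bf 227} (2011), 2385--2424.

\bibitem{Bry} R.~L.~Bryant, Bochner--K\"ahler metrics, {\it J. Amer. Math. Soc.}
{\bf 14} (2001), 623--715.

\bibitem{Cal} E.~Calabi, Extremal K\"ahler metrics, in {\it Seminar on
Differential Geometry}, Ann. of Math. Studies {\bf 102}, Princeton Univ. Press,
1982, 259--290.

\bibitem{CC} X.~X.~Chen and J.~Cheng, On the constant scalar curvature K\"ahler
metrics (II): existence results, {\it J. Amer. Math. Soc.} {\bf 34} (2021),
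937--1009.

\bibitem{Del} T.~Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, {\it Bull. Soc. Math. France} {\bf 116} (1988), 315--339.

\bibitem{Don1} S.~K.~Donaldson, Scalar curvature and stability of toric
varieties, {\it J. Differential Geom.} {\bf 62} (2002), 289--349.

\bibitem{Don2} S.~K.~Donaldson, K\"ahler geometry on toric manifolds, and some
other manifolds with large symmetry, in {\it Handbook of Geometric Analysis,
No.~1}, International Press, 2008, 29--75.

\bibitem{Fut} A.~Futaki, The Ricci curvature of symplectic quotients of Fano
manifolds, {\it T\^ohoku Math. J.} {\bf 39} (1987), 329--339.

\bibitem{Gui} V.~Guillemin, Kaehler structures on toric varieties,
{\it J. Differential Geom.} {\bf 40} (1994), 285--309.

\bibitem{HS} A.~D.~Hwang and M.~A.~Singer, A momentum construction for
circle-invariant K\"ahler metrics, {\it Trans. Amer. Math. Soc.} {\bf 354}
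(2002), 2285--2325.

\bibitem{KS} N.~Koiso and Y.~Sakane, Non-homogeneous K\"ahler--Einstein metrics
on compact complex manifolds, in {\it Curvature and Topology of Riemannian
Manifolds}, Lecture Notes in Math. {\bf 1201}, Springer, 1986, 165--179.

\bibitem{Lah} A.~Lahdili, K\"ahler metrics with constant weighted scalar
curvature and weighted K-stability, {\it Proc. London Math. Soc.} {\bf 119}
(2019), 1065--1114.

\bibitem{Leg} E.~Legendre, Toric geometry of convex quadrilaterals,
{\it J. Symplectic Geom.} {\bf 9} (2011), 343--385.

\bibitem{Puc} R.~P\'u\v{c}ek, Toric separable geometries and extremal K\"ahler
metrics, arXiv:2511.01722.

\end{thebibliography}

\end{document}
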